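\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\bdone}{\mathbf{1}}
\newcommand{\bdnot}{\mathbf{0}}
\newcommand{\veps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator*{\res}{Res}

\begin{document}

\title[Exponential decay of block Jacobi parameters]{Exponential decay of block Jacobi parameters via a contour integral}
\author{Claude}
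\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kozhan's characterization of the Jost functions and the Weyl--Titchmarsh functions of block Jacobi matrices with exponentially converging parameters. Each Jacobi parameter is expressed through a contour integral that is quadratic in the Weyl solution, and the sharp rate of decay is read off from this formula.

The argument needs no coefficient stripping, no Denisov--Rakhmanov or Szeg\H{o} theorem, and no factorization of matrix-valued functions.
\end{abstract}

\maketitle

\section{Motivation}

Our purpose is to give an elementary proof of the main results of Kozhan \cite{K}. They concern the recurrence
\begin{equation}\label{rec}
y_{n+1}A_n^*+y_n(B_n-E\bdone)+y_{n-1}A_{n-1}=\bdnot,\qquad n\ge1,
\end{equation}
for $l\times l$ matrices $y_n$, and the associated block Jacobi matrix
\[
\calJ=\begin{pmatrix}B_1&A_1&\bdnot&\\ A_1^*&B_2&A_2&\ddots\\ \bdnot&A_2^*&B_3&\ddots\\ &\ddots&\ddots&\ddots\end{pmatrix}.
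\]
Here $A_n$ is invertible, $A_0=\bdone$, and $B_n=B_n^*$. The problem is to recognize from spectral data when
\[
\veps_n=\norm{B_n}+\norm{\bdone-A_nA_n^*}
\]
decays at a prescribed exponential rate.

For $l=1$, Damanik--Simon \cite{DS} solved it in terms of the Jost function. They remove the rows and columns of $\calJ$ one at a time and show that this process contracts a suitable norm of the Jost function. Geronimo--Iliev \cite{GI1} gave another scalar proof, based on the Szeg\H{o} maps and Beurling algebras. They also gave a self-contained account of matrix Bernstein--Szeg\H{o} measures in \cite{GI2}.

The matrix theorem of \cite{K} follows the scheme of \cite{DS}. It takes as input the matrix Denisov--Rakhmanov theorem and matrix Szeg\H{o} asymptotics, and it tracks the bound states by an induction on Smith--McMillan forms. The characterization of $m$-functions, which was later applied to periodic Jacobi matrices in \cite{K2}, is then deduced by building a Jost function from a Wiener--Masani factor and a Blaschke--Potapov product.

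We replace all of these steps by one identity. Let $E=z+z^{-1}$, let $\psi_n(z)$ be the Weyl solution of \eqref{rec}, let $M=\psi_1$, and put $W(z)=(z-z^{-1})(M(z)-M(1/z))^{-1}$. In the absence of bound states the identity reads
\begin{equation}\label{intro}
B_n=\frac1{2\pi i}\oint_{|z|=\rho}\psi_n(\bar z)^*\,W(z)\,\psi_n(z)\,(1-z^{-2})\,dz ,
\end{equation}
and there is a companion formula for $A_n-(A_n^*)^{-1}$. Orthogonality alone gives $\psi_n=O(\rho^n)$ on the contour. So $\veps_n=O(\rho^{2n})$ for every $\rho$ at which the identity holds. The conditions of \cite{K} on the bound states turn out to be exactly those that allow $\rho$ to decrease to $R^{-1}$.

We do not know of an earlier occurrence of \eqref{intro}, but it has two clear ancestors. It is a half-line matrix analogue, on a shifted contour, of the Deift--Trubowitz formula \cite{DT}, which expresses a Schr\"odinger potential through the reflection coefficient and squared Jost solutions. Deducing exponential decay from an integral formula for the recurrence coefficients is the method of Nevai--Totik \cite{NT} on the unit circle. Recovering Jacobi parameters from the expansion of the Green function at infinity is also standard; see \cite{T}.

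As in \cite{K}, the results fall into three parts. Part I is the direct problem, which goes back to \cite{GC,G,AN}. We include the usual Volterra argument so that the paper is self-contained. Part II characterizes Jost functions, and Part III characterizes $m$-functions. Parts II and III contain all five theorems stated in \cite[Section 3]{K}, and the simplification lies in these two parts. We do not discuss the side results of \cite{K} on Szeg\H{o} asymptotics, inner factors and perturbation determinants.

Section 2 fixes notation and proves two facts about the Weyl solution. The theorems are stated in Section 3, and the three parts are proved in Sections 4, 5 and 6. The new step is in Section 5.1, which depends only on Section 2.

\section{Preliminaries}

\subsection{Orthogonal Polynomials and Equivalence Classes}

The facts in this subsection are basic and can be found in \cite[Section 2]{DPS}.

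Let $\mu$ be a nonnegative $l\times l$ matrix-valued measure on $\bbR$ with compact support and $\mu(\bbR)=\bdone$. We assume that it is nontrivial, that is, $\int p^*\,d\mu\,p\neq\bdnot$ for every nonzero matrix polynomial $p$. Let $P_0=\bdnot$ and $P_1=\bdone$, and let $P_n$ be right orthonormal polynomials, indexed so that $\deg P_n=n-1$:
\[
\int P_m(x)^*\,d\mu(x)\,P_n(x)=\delta_{mn}\bdone,\qquad m,n\ge1 .
\]
Then $y_n=P_n(E)$ solves \eqref{rec}, where $A_n=\int xP_n^*\,d\mu\,P_{n+1}$ and $B_n=\int xP_n^*\,d\mu\,P_n$. The matrix $\calJ$ is bounded and self-adjoint, and every bounded block Jacobi matrix arises in this way.

Any other choice of orthonormal polynomials has the form $P_n\sigma_n$, with $\sigma_n$ unitary and $\sigma_1=\bdone$. It leads to the \emph{equivalent} matrix with parameters
\begin{equation}\label{gauge}
A_n'=\sigma_n^*A_n\sigma_{n+1},\qquad B_n'=\sigma_n^*B_n\sigma_n .
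\end{equation}
Each class contains exactly one matrix of \emph{type $1$}, meaning that all $A_n>0$. If $\calJ$ is of type $1$ and $\sigma_n$ converges, then $\calJ'$ is called \emph{asymptotic to type $1$}.

The numbers $\veps_n$ depend only on $\mu$. For $1<R\le\infty$ we consider the conditions
\begin{gather}
\sum_n\veps_n<\infty,\tag{L}\\
\limsup_{n\to\infty}\veps_n^{1/2n}\le R^{-1},\tag{E$_R$}\\
\veps_n=0\quad\text{for all large }n.\tag{F}
\end{gather}

\subsection{Matrix-Valued Functions}

We write $\bbD_R=\{|z|<R\}$, $\bbD=\bbD_1$, $\bbA_R=\{R^{-1}<|z|<R\}$, and
\[
\wt f(z)=f(\bar z)^*,\qquad f^\sharp(z)=f(1/\bar z)^* .
\]
Both operations reverse the order of products. Throughout, $E$ stands for $z+z^{-1}$.

A \emph{zero} of a matrix function $u$ is a pole of $u^{-1}$, and it is \emph{simple} if that pole is simple. If $u$ is analytic at a simple zero $\zeta$, then
\begin{equation}\label{kerran}
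\ran\res_{z=\zeta}u(z)^{-1}=\ker u(\zeta).
\end{equation}
Indeed, if $u^{-1}=C(z-\zeta)^{-1}+C_0+\cdots$, then $u(\zeta)C=\bdnot$ and $Cu'(\zeta)+C_0u(\zeta)=\bdone$.

We also note that a function invariant under $z\mapsto1/z$ cannot have a simple pole at $\pm1$, since it is even in the local coordinate $(z\mp1)/(z\pm1)$.

\subsection{The Weyl Solution}

For $z\in\bbD$ with $E$ outside the support of $\mu$, put
\[
\psi_0=\bdone,\qquad \psi_n(z)=\int\frac{d\mu(x)\,P_n(x)}{E-x}\quad(n\ge1),\qquad M=\psi_1 .
\]
Thus $M(z)=-\mathfrak m(z+z^{-1})$, where $\mathfrak m$ is the Weyl--Titchmarsh function. We have $\wt M=M$, so $M^\sharp(z)=M(1/z)$. The sequence $\psi_n$ solves \eqref{rec}, and it is square summable by Bessel's inequality. Subtracting $P_n(E)$ under the integral sign gives
\begin{equation}\label{psiM}
\psi_n(z)=M(z)P_n(E)-Q_n(E),
\end{equation}
where $Q_n$ is a polynomial. So $\psi_n$ continues meromorphically wherever $M$ does.

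If $M$ is meromorphic in $\bbD$, then $\mu$ is discrete outside $[-2,2]$. We denote its mass points there by $x_j=z_j+z_j^{-1}$, with $z_j\in\bbD\cap\bbR$, and its \emph{weights} by $w_j=\mu(\{x_j\})$. The $\psi_n$ are regular in $\bbD$ except for at most simple poles at the $z_j$, where
\begin{equation}\label{respsi}
\res_{z=z_j}\psi_n(z)=(1-z_j^{-2})^{-1}\,w_jP_n(x_j).
\end{equation}

\begin{lemma}\label{lem:L}
For $m,n\ge1$ let $L_{mn}(z)=(z^{-1}-z)\wt P_m(E)\psi_n(z)$. As $z\to0$, we have $\psi_n=O(z^n)$ and
\[
L_{nn}=\bdone+B_nz+O(z^2),\qquad L_{n,n+1}=A_nz+O(z^2),\qquad L_{n+1,n}=A_n^{-1}z^{-1}+O(1).
\]
\end{lemma}

\begin{proof}
Let $\kappa_n$ be the leading coefficient of $P_n$. By \eqref{rec}, $\kappa_n^*=A_n\kappa_{n+1}^*$. The moment $\int x^k\,d\mu\,P_n$ vanishes for $k<n-1$ and equals $(\kappa_n^*)^{-1}$ for $k=n-1$. Hence $\psi_n=(\kappa_n^*)^{-1}z^n+O(z^{n+1})$, and
\[
L_{mn}=\kappa_m^*(\kappa_n^*)^{-1}z^{n-m}+O(z^{n-m+1}).
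\]
This gives the last two expansions. For the first, $(\wt P_n(E)-\wt P_n(x))/(E-x)$ has lower degree in $x$ than $P_n$, so
\[
\wt P_n(E)\psi_n(z)=\int\frac{P_n^*\,d\mu\,P_n}{E-x}=E^{-1}\bdone+E^{-2}B_n+O(E^{-3}).\qedhere
\]
\end{proof}

The next lemma is the classical estimate by Chebyshev polynomials. It assumes nothing about $\mu$ on $[-2,2]$.

\begin{lemma}\label{lem:decay}
Suppose that $\mu$ is supported on $[-2,2]\cup\{x_1,\dots,x_N\}$. Let $0<\rho<1$ differ from every $|z_j|$. Then there is a constant $C$ such that for all $n\ge1$,
\[
\max_{|z|=\rho}\norm{\psi_n(z)}\le C\rho^n,\qquad \norm{w_jP_n(x_j)}\le C|z_j|^n .
\]
\end{lemma}

\begin{proof}
We may assume that $k=n-N-1\ge1$. Let $t_k$ be the polynomial with $t_k(E)=z^k+z^{-k}$, and let $s(x)=\prod_j(x-x_j)$. Then $q=t_ks$ has degree $n-1$, so $(q(E)-q(x))/(E-x)$ is orthogonal to $P_n$. Since $q$ vanishes at each $x_j$,
\[
q(E)\psi_n(z)=\int_{[-2,2]}\frac{q(x)}{E-x}\,d\mu(x)\,P_n(x).
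\]
By Cauchy--Schwarz, the right side has norm at most $\max_{[-2,2]}|q(x)/(E-x)|$. Now $|t_k|\le2$ on $[-2,2]$, while $|t_k(E)|\ge(1-|z|^2)|z|^{-k}$. Therefore
\[
\norm{s(E)\psi_n(z)}\le C(z)|z|^n,
\]
where $C(z)$ is continuous on $0<|z|<1$ and independent of $n$. Taking $|z|=\rho$ gives the first bound. Letting $z\to z_j$ gives the second, because $s(E)\psi_n(z)\to s'(x_j)w_jP_n(x_j)$.
\end{proof}

\section{Main Results}

The three theorems below are from \cite{K}. Theorem numbers refer to the updated arXiv version of that paper.

\subsection{Part I. Direct Problem}

\begin{definition}
A \textbf{Jost solution} is a solution $(u_n(z))_{n\ge0}$ of \eqref{rec} such that $z^{-n}u_n(z)\to\bdone$. Its term $u=u_0$ is the \textbf{Jost function}.
\end{definition}

\begin{theorem}\label{thm:direct}
Assume {\rm(L)}. Then $\calJ$ has a Jost solution if and only if it is asymptotic to type $1$. In that case the functions $z^{-n}u_n$ are analytic in $\bbD$, continuous on $\overline\bbD\setminus\{\pm1\}$, and converge to $\bdone$ uniformly on compact subsets of the latter set. That set may be replaced by $\overline\bbD$ if $\sum n\veps_n<\infty$. Under {\rm(E$_R$)}, analyticity and convergence hold in $\bbD_R$, and under {\rm(F)} the $u_n$ are polynomials. Moreover:
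\begin{itemize}
\item[(i)] $u_n=u\psi_n$ in $\bbD$. In particular, $M=u^{-1}u_1$.
\item[(ii)] At $z=e^{i\theta}\neq\pm1$ the matrix $u$ is invertible, and $\imag M=\sin\theta\,(u^*u)^{-1}$.
\item[(iii)] The zeros of $u$ in $\bbD$ are the points $z_j$. They are simple, and $\ker u(z_j)=\ran w_j$.
\item[(iv)] Under {\rm(E$_R$)}, $M$ is meromorphic in $\bbD_R$. The only possible poles of $M$ or $u^{-1}$ on $\partial\bbD$ are simple ones at $\pm1$, and
\begin{equation}\label{jump}
M-M^\sharp=(z-z^{-1})(u^\sharp u)^{-1}\quad\text{in }\bbA_R .
\end{equation}
\end{itemize}
\end{theorem}

\subsection{Part II. Inverse Problem}

Fix $1<R\le\infty$. By \emph{admissible data} we mean a function $u$ analytic in $\bbD_R$, together with a matrix $w_j\ge\bdnot$ for each zero $z_j$ of $u$ in $\bbD$, such that:
\begin{itemize}
\item[(a)] $u^\sharp u$ is invariant under $z\mapsto1/z$;
\item[(b)] the zeros of $u$ in $\overline\bbD$ are real, nonzero and simple;
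\item[(c)] $\ran w_j=\ker u(z_j)$, and
$\displaystyle\sum_jw_j+\frac2\pi\int_0^\pi\sin^2\theta\,[u(e^{i\theta})^*u(e^{i\theta})]^{-1}d\theta=\bdone$.
\end{itemize}
Such data define a normalized nontrivial measure
\begin{equation}\label{mu}
d\mu(x)=\frac{\sin\theta}{\pi}\,[u(e^{i\theta})^*u(e^{i\theta})]^{-1}dx+\sum_jw_j\,\delta_{x_j},
\end{equation}
where the first term lives on $x=2\cos\theta$, $0<\theta<\pi$.

\begin{definition}
Let $|z_j|>R^{-1}$. The weight $w_j$ is \textbf{canonical} if
\begin{equation}\label{canon}
w_j\,u(1/z_j)^*=z_j^{-1}(z_j-z_j^{-1})^2\res_{z=z_j}u(z)^{-1}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:inverse}
Let $u,\{w_j\}$ be admissible data, and let $\mu$ be given by \eqref{mu}.
\begin{itemize}
\item[(i)] The measure $\mu$ satisfies {\rm(E$_r$)} for some $r>1$, and $u$ is the Jost function of one of its Jacobi matrices. Every such matrix is asymptotic to type $1$. No other measure satisfying {\rm(L)} has this Jost function and these weights.
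\item[(ii)] {\rm(E$_R$)} holds if and only if $w_j$ is canonical whenever $|z_j|>R^{-1}$.
\item[(iii)] If $u$ is a polynomial, then {\rm(F)} holds if and only if every $w_j$ is canonical.
\end{itemize}
Conversely, if $\calJ$ satisfies {\rm(E$_R$)} and is asymptotic to type $1$, then its Jost function and weights are admissible data.
\end{theorem}

\begin{remarks}
1. Parts (i), (ii) and (iii) are Theorems 3.4, 3.7 and 3.6 of \cite{K}. Uniqueness is understood within the class (L), as it is there: this is the class in which \cite{K} constructs Jost functions and relates them to the density of $\mu$.

2. In (iii), the proof gives $\veps_n=0$ as soon as $2n\ge\deg u+2$.
\end{remarks}

\subsection{Part III. Meromorphic Continuations of the $m$-Function}

\begin{theorem}\label{thm:m}
Let $\mu$ be as in Section 2.1, and let $1<R\le\infty$. Then {\rm(E$_R$)} holds if and only if the following four conditions hold.
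\begin{itemize}
\item[(A)] $M$ extends meromorphically to $\bbD_R$.
\item[(B)] On $\partial\bbD$, $M$ is regular apart from possible simple poles at $\pm1$.
\item[(C)] In $\bbA_R$, $(M-M^\sharp)^{-1}$ exists and is regular apart from possible simple poles at $\pm1$.
\item[(D)] Whenever $R^{-1}<|z_j|<1$ and both $z_j$ and $z_j^{-1}$ are poles of $M$,
\begin{align}
\ran\res_{z=z_j}M&\subseteq\ker\,\bigl[(M-M^\sharp)^{-1}\bigr](z_j^{-1}),\label{D1}\\
\ran\res_{z=z_j}M&\subseteq\Bigl(\ran\,\bigl[(M-M^\sharp)^{-1}M\bigr](z_j^{-1})\Bigr)^\perp.\label{D2}
\end{align}
\end{itemize}
Furthermore, {\rm(F)} holds if and only if $M$ is rational and satisfies {\rm(B)--(D)} with $R=\infty$.
\end{theorem}

\begin{remark}
These are Theorems 3.8 and 3.9 of \cite{K}. As the proof of Lemma \ref{lem:D} shows, \eqref{D1} makes the function in \eqref{D2} regular at $z_j^{-1}$.
\end{remark}

\section{Jost Asymptotics}

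\begin{proof}[Proof of Theorem \ref{thm:direct}]
Suppose first that $\calJ$ is of type $1$, so that $\norm{\bdone-A_n}\le\veps_n$. Write $u_n=z^nf_n$ and $X_n=(f_nA_n,\;f_{n+1})$. Then \eqref{rec} becomes
\[
X_{n-1}=X_nT_n,\qquad T_n=\begin{pmatrix}A_n^{-1}\bigl((1+z^2)\bdone-zB_n\bigr)&A_n^{-1}\\-z^2A_n^*&\bdnot\end{pmatrix}.
\]
Let $T$ be the same matrix for $A_n=\bdone$, $B_n=\bdnot$, and let $e=(\bdone,\bdone)$. Then $eT=e$, and $T_n-T=O(\veps_n)$ on compact sets. Since $T(T-I)=z^2(T-I)$,
\[
T^j=I+(1+z^2+\dots+z^{2j-2})(T-I).
\]
So $T^j$ is $O(1)$ on compact subsets of $\overline\bbD\setminus\{\pm1\}$, is $O(j+1)$ on $\overline\bbD$, and is $O(r^{2j})$ on $\overline\bbD_r$ for $r>1$. Under each of the three decay hypotheses, and for any compact subset $K$ of the corresponding region, the numbers
\[
\gamma_k=\sup_{z\in K,\ 0\le j<k}\norm{(T_k-T)T^j}
\]
are therefore summable. Choose $N$ with $\sum_{k>N}\gamma_k<\frac12$. The equation
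\[
X_n=e+\sum_{k>n}X_k(T_k-T)T^{k-n-1},\qquad n\ge N,
\]
has a unique bounded solution, obtained by an iteration that converges uniformly on $K$. This solution is continuous on $K$, analytic in its interior, tends uniformly to $e$, and satisfies $X_{n-1}=X_nT_n$. We use the last relation to define $X_n$ for $n<N$. By uniqueness, the result does not depend on $N$ or $K$. Under (F), $X_n=e$ for large $n$, so every $X_n$ is a polynomial.

(i) Let $z\in\bbD$ be nonreal, and let $y_n$ be a square summable solution of \eqref{rec}. Then $y_n-y_0\psi_n$ is such a solution and vanishes at $n=0$. It is identically zero, because the nonreal number $E$ is not an eigenvalue of $\calJ$. Thus $u_n=u\psi_n$. Since $u_n(z)$ is invertible for large $n$, so is $u(z)$, and $M=u^{-1}u_1$ is meromorphic in $\bbD$.

For the equivalent matrix \eqref{gauge}, it follows that the square summable solutions are $Cu_n\sigma_n$, with $C$ independent of $n$ and $\sigma_0=\bdone$. So a Jost solution exists exactly when $\sigma_n$ has a limit $\sigma$, and it then equals
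\begin{equation}\label{jostgauge}
u_n'=\sigma^*u_n\sigma_n .
\end{equation}
All the assertions are preserved by \eqref{jostgauge}, so we continue with type $1$.

(ii) Let $z=e^{i\theta}\ne\pm1$. Multiply \eqref{rec} on the right by $u_n^*$ and take imaginary parts. This shows that $\imag(u_{n+1}A_n^*u_n^*)$ does not depend on $n$. Letting $n\to\infty$ gives $\imag(u_1u^*)=\sin\theta\,\bdone$. Hence $|\sin\theta|\le\norm{u_1}\norm{u^*a}$ for every unit vector $a$. So $u$ is invertible, and
\begin{equation}\label{ubound}
\norm{u^{-1}}\le\norm{u_1}/|\sin\theta| .
\end{equation}
Also $\imag M=u^{-1}\imag(u_1u^*)(u^*)^{-1}=\sin\theta\,(u^*u)^{-1}$.

(iii) Near any given point of $\bbD$, the matrix $f_n$ is invertible for large $n$, and $u^{-1}=z^{-n}\psi_nf_n^{-1}$. By \eqref{respsi} and Lemma \ref{lem:L}, $u^{-1}$ can only have simple poles at the $z_j$, with residues whose ranges lie in $\ran w_j$. On the other hand, $uM=u_1$ is regular, so $\ran w_j\subseteq\ker u(z_j)$. Now apply \eqref{kerran}.

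(iv) The formula $M=u^{-1}u_1$ continues $M$, and \eqref{ubound} gives the claim about poles on $\partial\bbD$. Identity \eqref{jump} holds on $\partial\bbD$ by (ii), and hence in $\bbA_R$.
\end{proof}

\section{The Inverse Problem}

\subsection{A Formula for the Jacobi Parameters}

Suppose that $M$ is meromorphic in $\bbD_R$ and that $\det(M-M^\sharp)\not\equiv0$. Then there are finitely many $z_j$, and we put
\[
W=(z-z^{-1})(M-M^\sharp)^{-1}.
\]
Note that $W(z)=W(1/z)=\wt W(z)=W^\sharp(z)$. We say that $M$ satisfies (G$_R$) if, in addition,
\begin{equation}
W,\quad WM,\quad M^\sharp WM\quad\text{are analytic in }\bbA_R.\tag{G$_R$}
\end{equation}

\begin{theorem}\label{thm:formula}
Assume {\rm(G$_R$)}, and let $\rho\in(R^{-1},1)$ differ from every $|z_j|$. Put
\[
\Phi_{mn}=\frac1{2\pi i}\oint_{|z|=\rho}\wt\psi_mW\psi_n\,(1-z^{-2})\,dz+\sum_{|z_j|<\rho}(z_j^{-1}-z_j)\,P_m(x_j)^*w_jP_n(x_j).
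\]
Then for all $n\ge1$,
\begin{equation}\label{formula}
B_n=\Phi_{nn},\qquad A_n-(A_n^*)^{-1}=\Phi_{n,n+1}.
\end{equation}
\end{theorem}

\begin{proof}
Write $c_k(F)=\frac1{2\pi i}\oint_{|z|=\rho}F(z)z^{-k-1}dz$, and let $h_{mn}=\psi_m^\sharp W\psi_n$. By \eqref{psiM}, $h_{mn}$ is a combination of $W$, $WM$, $M^\sharp W=(WM)^\sharp$ and $M^\sharp WM$, with coefficients that are polynomials in $E$. So it is analytic in $\bbA_R$, and the $c_k(h_{mn})$ are its Laurent coefficients there. Since $h_{nm}^\sharp=h_{mn}$,
\begin{equation}\label{sym}
c_1(h_{mn})=c_{-1}(h_{nm})^* .
\end{equation}

We now compute both sides. By \eqref{psiM}, $\wt\psi_m-\psi_m^\sharp=\wt P_m(E)(M-M^\sharp)$. Multiplying on the right by $W\psi_n$ gives
\[
h_{mn}=L_{mn}+\wt\psi_mW\psi_n .
\]
The function $L_{mn}$ is meromorphic in $\bbD$. By \eqref{respsi}, its residue at $z_j$ is $-z_jP_m(x_j)^*w_jP_n(x_j)$. Let $\ell_k(m,n)$ be its $k$-th Laurent coefficient at the origin. The residue theorem gives $c_k(h_{mn})=\ell_k(m,n)+D_k(m,n)$, where
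\[
D_k(m,n)=c_k(\wt\psi_mW\psi_n)-\sum_{|z_j|<\rho}z_j^{-k}P_m(x_j)^*w_jP_n(x_j).
\]
Since $\wt W=W$, we have $D_k(n,m)^*=D_k(m,n)$. So \eqref{sym} becomes
\[
\ell_1(m,n)-\ell_{-1}(n,m)^*=D_{-1}(m,n)-D_1(m,n)=\Phi_{mn}.
\]
By Lemma \ref{lem:L}, the left side is $B_n$ for the pair $(n,n)$ and $A_n-(A_n^*)^{-1}$ for the pair $(n,n+1)$.
\end{proof}

\begin{theorem}\label{thm:key}
{\rm(G$_R$)} implies {\rm(E$_R$)}. If {\rm(G$_\infty$)} holds and $W$ has a pole of order at most $d$ at the origin, then $\veps_n=0$ whenever $2n\ge d+2$.
\end{theorem}

\begin{proof}
Let $w_j^+$ be the inverse of $w_j$ on its range, extended by zero on $\ker w_j$. Then $P_m^*w_jP_n=(w_jP_m)^*w_j^+(w_jP_n)$. So Lemma \ref{lem:decay} shows that each term of $\Phi_{mn}$ is $O(\rho^{m+n})$. Since $A_nA_n^*-\bdone=\Phi_{n,n+1}A_n^*$ and $\norm{A_n}\le\norm{\calJ}$, we get $\veps_n=O(\rho^{2n})$. Now let $\rho\downarrow R^{-1}$.

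For the second claim, take $\rho$ smaller than every $|z_j|$. The sum in $\Phi_{mn}$ is then empty. The integrand is analytic for $0<|z|\le\rho$ and is $O(z^{m+n-d-2})$ at the origin. So $\Phi_{mn}=\bdnot$ for $m+n\ge d+2$.
\end{proof}

\begin{remark}
As an illustration, let $l=1$ and $B_1=b$, with all other parameters free. Then $\psi_n=z^n/(1-bz)$ for $n\ge1$, and $W=(1-bz)(1-b/z)$. The integrand of $\Phi_{nn}$ has residue $b$ at the origin for $n=1$, and it is regular there for $n\ge2$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:inverse}}

It remains to connect admissible data with (G$_R$). The residue computation in Step 2 and the comparison in Step 4 follow \cite{DS,K}.

\emph{Step 1: continuation of $M$.} By (a) and (b), the function $Y=(z-z^{-1})^2(u^\sharp u)^{-1}$ is analytic near $\partial\bbD$, and its Laurent coefficients satisfy $Y_{-k}=Y_k$. Let $Y_+=\frac12Y_0+\sum_{k\ge1}Y_kz^k$. This function is analytic near $\overline\bbD$, and $Y_+(z)+Y_+(1/z)=Y(z)$. Integrate the Poisson expansion
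\[
\frac1{E-2\cos\theta}=\frac1{z^{-1}-z}\sum_{k\in\mathbb Z}z^{|k|}e^{ik\theta}
\]
against the first term of \eqref{mu}. That term is the image under $x=2\cos\theta$ of $-\frac1{4\pi}Y(e^{i\theta})\,d\theta$ on $(-\pi,\pi)$. We obtain
\[
M(z)=\frac{Y_+(z)}{z-z^{-1}}+\sum_j\frac{w_j}{E-x_j}.
\]
So $M$ is meromorphic near $\overline\bbD$ and satisfies (B), and \eqref{jump} holds near $\partial\bbD$. Formula \eqref{jump} then continues $M$ meromorphically to $\bbD_R$, and $W=u^\sharp u$.

\emph{Step 2: for $1<r\le R$, the function $uM$ is analytic in $\bbD_r$ if and only if all weights with $|z_j|>r^{-1}$ are canonical.} It is regular in $\bbD$ because $u(z_j)w_j=\bdnot$, and on $\partial\bbD\setminus\{\pm1\}$ by (B). The function $S=\frac12(M+M^\sharp)$ is invariant under $z\mapsto1/z$, so (B) implies that it is regular at $\pm1$. By (b), so is
\[
uM=uS+\tfrac12(z-z^{-1})(u^\sharp)^{-1}.
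\]
Finally, poles of $uM$ in $1<|z|<r$ correspond to poles of
\[
(uM)^\sharp=Mu^\sharp-(z-z^{-1})u^{-1}
\]
in $r^{-1}<|z|<1$. The latter can only be simple poles at the $z_j$, with residue
\[
(1-z_j^{-2})^{-1}w_j\,u(1/z_j)^*-(z_j-z_j^{-1})\res_{z=z_j}u^{-1}.
\]
This vanishes exactly when \eqref{canon} holds.

\emph{Step 3: decay.} If $uM$ is analytic in $\bbD_r$, then (G$_r$) holds, because
\begin{equation}\label{gram}
W=u^\sharp u,\qquad WM=u^\sharp(uM),\qquad M^\sharp WM=(uM)^\sharp(uM).
\end{equation}
Theorem \ref{thm:key} then gives (E$_r$). For $r$ close to $1$ there is no $z_j$ with $|z_j|>r^{-1}$, so (E$_r$) always holds for some $r>1$. Taking $r=R$ proves the ``if'' part of (ii). For a polynomial $u$, the pole of $W$ at the origin has order at most $\deg u$, which proves the ``if'' part of (iii).

\emph{Step 4: $u$ is a Jost function.} Let $v$ be the Jost function of the type $1$ matrix of $\mu$. By Step 3 and Theorem \ref{thm:direct}, $v$ is analytic near $\overline\bbD$. It has the same zeros in $\bbD$ as $u$, they are simple, and the kernels agree. Also $v^*v=u^*u$ on $\partial\bbD$.

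By \eqref{kerran}, both $g=uv^{-1}$ and $g^{-1}$ are analytic in $\bbD$. They are unitary on $\partial\bbD\setminus\{\pm1\}$, so they have no poles on $\partial\bbD$. The relation $g=(g^{-1})^\sharp$ extends $g$ to a bounded entire function. Hence $g$ is a constant unitary matrix. By \eqref{jostgauge}, the equivalent matrix with $\sigma_n=g^*$ for $n\ge2$ has Jost function $gv=u$. Every matrix of $\mu$ that has a Jost function is asymptotic to type $1$, by Theorem \ref{thm:direct}.

\emph{Step 5: the remaining assertions.} If (E$_R$) holds, then $uM=u_1$ is analytic in $\bbD_R$ by Theorem \ref{thm:direct}. Step 2 now gives the ``only if'' part of (ii), and with $R=\infty$ that of (iii).

Suppose that $\mu'$ satisfies (L) and has Jost function $u$ and weights $w_j$. By Theorem \ref{thm:direct}(i),(ii) and Stieltjes inversion, $\mu'=\mu$ on $(-2,2)$. So $\mu'\ge\mu$. Both measures have total mass $\bdone$, and hence they coincide.

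Conversely, let $\calJ$ satisfy (E$_R$) and be asymptotic to type $1$. Then (a) follows from \eqref{jump}. Condition (b) and the first half of (c) follow from Theorem \ref{thm:direct}(iii),(iv). There is no mass at $\pm2$, since it would produce a double pole of $M$ at $\pm1$. So by Theorem \ref{thm:direct}(ii) the spectral measure has the form \eqref{mu}, and the second half of (c) says that $\mu(\bbR)=\bdone$. \qed

\section{Meromorphic Continuations of the $m$-Function}

Given (A), condition (C) says precisely that $W$ is analytic in $\bbA_R$. Condition (D) accounts for the other two functions in (G$_R$).

\begin{lemma}\label{lem:D}
Assume {\rm(A)}, {\rm(B)} and {\rm(C)}. Then {\rm(D)} is equivalent to {\rm(G$_R$)}.
\end{lemma}

\begin{proof}
By the definition of $W$,
\begin{equation}\label{WM}
WM=WM^\sharp+(z-z^{-1})\bdone,\qquad M^\sharp W=MW-(z-z^{-1})\bdone .
\end{equation}
Since $(WM^\sharp)(z)=(WM)(1/z)$, the set of poles of $WM$ is invariant under $z\mapsto1/z$. The function $M^\sharp WM$ is invariant under $\sharp$. So it suffices to examine these two functions at points $\zeta$ with $1\le|\zeta|<R$.

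If either $M$ or $M^\sharp$ is regular at $\zeta$, then \eqref{WM} shows that both functions are regular there.

If $\zeta=\pm1$, then $S=\frac12(M+M^\sharp)$ is regular at $\zeta$, by (B) and its invariance under $z\mapsto1/z$. Hence so are
\[
WM=WS+\tfrac12(z-z^{-1})\bdone,\qquad M^\sharp WM=SWS-\tfrac14(z-z^{-1})(M-M^\sharp).
\]

By (B), the only points left are $\zeta=z_j^{-1}$ where $M$ has poles at both $z_j$ and $\zeta$. These are the points in (D). There $M^\sharp$ has a simple pole whose residue is a nonzero multiple of $w_j$. By \eqref{WM}, $WM$ is regular at $\zeta$ if and only if $W(\zeta)w_j=\bdnot$, which is \eqref{D1}. When this holds, $M^\sharp\cdot WM$ is regular at $\zeta$ if and only if $w_j\,(WM)(\zeta)=\bdnot$, which is \eqref{D2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:m}]
If (A)--(D) hold, then Lemma \ref{lem:D} gives (G$_R$), and Theorem \ref{thm:key} gives (E$_R$). If moreover $R=\infty$ and $M$ is rational, then $W$ is rational, and the same theorem gives (F).

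Conversely, assume (E$_R$), and let $u$ be the Jost function of the type $1$ matrix. Theorem \ref{thm:direct}(iv) gives (A), (B) and $W=u^\sharp u$, and hence (C). Since $uM=u_1$ is analytic in $\bbD_R$, \eqref{gram} gives (G$_R$). Then (D) follows from Lemma \ref{lem:D}. Under (F) this applies with $R=\infty$, and $M=u^{-1}u_1$ is rational because $u$ and $u_1$ are polynomials.
\end{proof}

\end{document}
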